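# Exact Friedel oscillations in the Luttinger liquid beyond $g=\frac12$

Claude

*Autonomous unpublished manuscript*

**Abstract:** An impurity in a Luttinger liquid is surrounded by $2k_F$ oscillations of the charge density. We compute them exactly for every $g\le\frac12$, at any distance, impurity coupling, voltage and temperature $T>0$. For $g<\frac12$ the envelope is an average of the one-body density matrix of the Calogero–Sutherland gas, and is a ratio of two explicit, everywhere convergent series. For every $g<1$ we express its amplitude and phase at large distance through a single Schrödinger equation. At $T=0$ and nonzero voltage, these reduce to one integral.

## 1. Introduction

A barrier in a repulsive Luttinger liquid grows under renormalization until it cuts the wire in two [1]. The crossover can be followed in space through the Friedel oscillations of the density [2]. Although the model is integrable, these oscillations are much less well understood than the current.

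Leclair, Lesage and Saleur [3] found the equilibrium profile at the free fermion point $g=\frac12$. Sela and Mitchell [4] later supplied a temperature dependent factor missing from that formula. Lesage and Saleur [5] obtained a form factor expansion for $g\le\frac12$, worked out for integer $1/g$, at zero temperature and voltage. A biased wire has been studied for weak interactions [6]. To our knowledge, no exact profile is available for interacting $g\neq\frac12$ once the temperature or the voltage is nonzero.

We give this profile for all $g<\frac12$ in (3.7), and extend the $g=\frac12$ solution to finite voltage in (6.1). The amplitude far from the impurity is found for all $0<g<1$, in (4.5) and (5.2). For $\frac12<g<1$ we obtain this amplitude only, not the whole profile.

Several of our tools are borrowed. Fendley, Lesage and Saleur evaluated the neutral, twisted and charged Coulomb gases with Jack polynomials [7], and proposed continuing the twist to a real voltage [8]. Their charged gas amounts to a series for our amplitude at zero voltage and $g<\frac12$. The real time expansion follows the treatment of operators at the impurity by Bazhanov, Lukyanov and Zamolodchikov [9], and the Schrödinger equation is that of [10]. What is new is the treatment of an operator at an arbitrary distance from the impurity, and the formulas that result.

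## 2. Generalities

We consider spinless electrons and set the velocity to one. After removing forward scattering, the bosonized hamiltonian is

$$H=\frac12\int dx\Big[4\pi g\,\Pi^2+\frac{(\partial_x\phi)^2}{4\pi g}\Big]-\lambda\cos\phi(0),\tag{2.1}$$

with $\langle e^{i\phi(x)}e^{-i\phi(0)}\rangle=|x|^{-2g}$ in the clean ground state. The sign of $\lambda$ is a convention, and we take $\lambda>0$.

As in [1,8,9], a voltage $V$ replaces $\phi$ by $\phi+\Omega t$, with $\Omega=gV$. The impurity is switched on in the remote past, in a clean wire at temperature $T$. For $x>0$, the oscillating part of the density is

$$\frac{\delta\rho(x)}{\rho_0}=\mathrm{Re}\big[e^{i(2k_Fx+\eta_F)}F(x)\big],\qquad F(x)=\langle e^{i\phi(x,t)+i\Omega t}\rangle,\tag{2.2}$$

where $\eta_F$ is the forward scattering phase. We use the variables

$$r=e^{-2\pi Tx},\qquad p=-\frac{i\Omega}{2\pi T},\qquad \kappa=\pi\lambda(2\pi T)^{g-1},\qquad E=\frac{\kappa^2}{\Gamma(g)^2},$$

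and compare $F$ with the envelope of a cut wire,

$$F_\infty(x)=e^{i\Omega x}\Big(\frac{\pi T}{\sinh2\pi Tx}\Big)^g=\frac{(2\pi T)^g\,r^{g+p}}{(1-r^2)^g}.$$

Take $t=0$ and expand the Heisenberg operator in nested commutators with the impurity term. By causality, the impurity vertices $e^{i\epsilon_k\phi}$, $\epsilon_k=\pm1$, sit at times $-x-s_k$, with $0=s_0<s_1<s_2<\cdots$.

Two timelike separated vertices contract with the phase $e^{\pm i\pi g\epsilon\epsilon'}$, the upper sign applying when the later one is on the left. Commuting a new vertex $\epsilon$ with later ones of total charge $h$ therefore gives the factor $-\lambda\epsilon\sin\pi gh$. This vanishes at $h=0$, so the running charge $h_k=1+\epsilon_1+\dots+\epsilon_k$ stays positive until the last step.

Set $\Delta_k=s_k-s_{k-1}$ and $\sigma(s)=(1-e^{-2\pi Ts})/2\pi T$. Wick's theorem gives

$$\begin{aligned}\frac{F}{F_\infty}=\sum_{n\ge0}(-1)^n\lambda^{2n+1}\sum_{\{h\}}\int_0^\infty&\prod_{k=1}^{2n+1}d\Delta_k\,\sin(\pi gh_{k-1})\,e^{-2\pi Th_{k-1}(p+gh_{k-1})\Delta_k}\\ \times&\prod_{k=1}^{2n+1}\Big[\frac{\sigma(s_k)\sigma(s_k+2x)}{\sigma(2x)}\Big]^{g\epsilon_k}\prod_{1\le j<k}\sigma(s_k-s_j)^{2g\epsilon_j\epsilon_k}.\end{aligned}\tag{2.3}$$

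The sum runs over paths with $h_0=1$, $h_{2n+1}=0$, and $h_k\ge1$ in between.

When $c\ge2$ vertices of total charge $d$ come within a distance $\delta$ of each other, they contribute

$$\delta^{\,c-1+g(d^2-c)}.\tag{2.4}$$

When $c\geq1$ vertices approach $s=0$, the exponent is $c+g(d^2+d-c)$ instead. Both exponents are positive for $g<\frac12$. For $T>0$ each coefficient in (2.3) then converges absolutely, and is a bounded analytic function of $p$ in $\mathrm{Re}\,p\ge0$.

We adopt two standard definitions [8,9]. At $V\ne0$, the steady state is the sum of (2.3), continued analytically along the real $\lambda$ axis. For $g\ge\frac12$, the continuum theory is obtained by continuing each coefficient in $g$. Neither definition is needed in equilibrium at $g<\frac12$, where the Matsubara expansions converge for all $\lambda$.

## 3. Exact Friedel oscillations at $g<\frac12$ and $T\neq0$

The computation has two steps. (i) For $p=0,1,2,\dots$, we evaluate $F$ as an average in a Coulomb gas on a circle. (ii) We show that these values determine $F$ at real voltage.

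For integer $p$, the factor $e^{i\Omega t}$ is periodic in imaginary time. We show in appendix A that (2.3) then equals the Matsubara average. Place the positive charges at $z_1,\dots,z_n$ and the negative ones at $w_1,\dots,w_m$ on the unit circle, with $m=n+1$. This average is

$$F=\frac{(2\pi Tr)^g}{Z(p)}\sum_{n\ge0}\kappa^{2n+1}I_n,$$

$$I_n=\frac1{n!\,m!}\oint\frac{|\Delta(z)|^{2g}|\Delta(w)|^{2g}}{\prod_{i,j}|1-z_i\bar w_j|^{2g}}\ \frac{\prod_i|1-rz_i|^{2g}\,z_i^p}{\prod_j|1-rw_j|^{2g}\,w_j^p}.\tag{3.1}$$

Here $\oint$ is the average over all angles, $\Delta$ is the Vandermonde product, and $Z(p)$ is the partition function of the neutral gas with the same twist.

We need the following facts about the Jack polynomials $P_\mu$ of parameter $1/g$ [11,7]. To a partition $\mu_1\ge\dots\ge\mu_m\ge0$ attach the momenta $\ell_i=\mu_i+g(m-i)$, and let

$$u(a)=\frac{\Gamma(a+g)}{\Gamma(g)\Gamma(a+1)}=\frac{\sin\pi g}{\pi}\int_0^1 dv\,v^{a+g-1}(1-v)^{-g}.\tag{3.2}$$

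Then

$$\begin{gathered}\prod_{i,j}(1-y_i\bar w_j)^{-g}=\sum_\mu b_\mu P_\mu(y)P_\mu(\bar w),\qquad \frac1{m!}\oint|\Delta(w)|^{2g}P_\mu(w)P_\nu(\bar w)=\delta_{\mu\nu}N^{(m)}_\mu,\\ b_\mu N_\mu^{(m)}=\prod_{i=1}^mu(\ell_i),\qquad P_{\mu+p}(w)=(w_1\cdots w_m)^pP_\mu(w).\end{gathered}\tag{3.3}$$

The constant $b_\mu$ does not depend on the number of variables, and $\mu+p$ has all $m$ parts increased by $p$. These identities give [7]

$$Z(p)=\sum_{m\ge0}\kappa^{2m}\sum_{\mu_1\ge\dots\ge\mu_m\ge0}\ \prod_{i=1}^mu(\ell_i)\,u(\ell_i+p).\tag{3.4}$$

The useful feature of (3.1) is that the negative charges see the observation point as one more positive charge. We can therefore apply the first identity in (3.3) with $y=(z_1,\dots,z_n,r)$, and also its complex conjugate.

The $w$ integral pairs the term $\mu$ of the first expansion with the term $\mu+p$ of the second. Since $P_{\mu+p}(\bar z,r)=r^p\prod_i\bar z_i^{\,p}\,P_\mu(\bar z,r)$, the twist drops out of the remaining integral, and

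$$I_n=r^p\sum_\mu D_\mu(r)\prod_{i=1}^mu(\ell_i)u(\ell_i+p),\tag{3.5}$$

$$D_\mu(r)=\frac1{n!\,N^{(m)}_\mu}\oint|\Delta(z)|^{2g}\,\Big|P_\mu(z,r)\prod_{i=1}^n(1-r\bar z_i)^g\Big|^2 .\tag{3.6}$$

To justify expanding on the circle, first replace $y$ by $ty$ with $t<1$. The limit $t\to1$ is monotone in (3.5). It is dominated in (3.1), because $|1-te^{i\theta}|^2\ge t|1-e^{i\theta}|^2$.

The function $D_\mu$ is the one-body density matrix of the Calogero–Sutherland eigenstate $\Delta^gP_\mu$, at imaginary separation. It depends on neither $\lambda$ nor $V$.

The coefficient of $r^k$ inside the modulus in (3.6) is homogeneous in $z$ of degree $|\mu|-k$, so different $k$ are orthogonal. Hence $D_\mu$ is a series in $r^2$ with nonnegative coefficients. Appendix B gives each of them as a finite expression. By rotation invariance $D_\mu(1)=m$, and so $0\le D_\mu(r)\le m$.

We turn to step (ii). For $\mathrm{Re}\,p\ge0$, (3.2) gives $|u(\ell+p)|\le u(\ell)\le{\rm const}\,(1+\ell)^{g-1}$. Therefore

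$$\sum_\mu\prod_{i=1}^m|u(\ell_i)u(\ell_i+p)|\le\prod_{j=0}^{m-1}\sum_{k\ge0}u(k+gj)^2\le\frac{C^m}{(m!)^{1-2g}},$$

with $C$ depending only on $g$. The series built from (3.4) and (3.5) are thus entire in $\kappa$.

At each order in $\kappa$, the difference $r^{-p}\big[Z F-(2\pi Tr)^g\sum_n\kappa^{2n+1}I_n\big]$ is bounded and analytic in $\mathrm{Re}\,p\ge0$. Here $F$ is taken from (2.3), $Z$ from (3.4) and $I_n$ from (3.5). The difference vanishes at $p=0,1,2,\dots$, so it vanishes identically by Carlson's theorem. We arrive at

$$\boxed{F(x)=\frac{(2\pi T)^g\,e^{(i\Omega-2\pi gT)x}}{\kappa\,Z(p)}\sum_{m\ge1}\kappa^{2m}\sum_{\mu_1\ge\dots\ge\mu_m\ge0}D_\mu(e^{-2\pi Tx})\prod_{i=1}^mu(\ell_i)\,u(\ell_i+p).}\tag{3.7}$$

Both this series and (3.4) converge for every $\lambda$, uniformly in $x$ and $V$. We show in the next section that $Z(p)\ne0$ for real $\lambda$ and $V$. Formula (3.7) therefore covers the whole crossover.

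As a check, $D_\mu(1)=m$ gives $F(0)=T\partial_\lambda\ln Z(p)$, which is the form expected at the impurity [8,9].

## 4. Exact Friedel amplitude at $g<1$ and $T\neq0$

We start again from $g<\frac12$. Far from the impurity, (3.7) becomes

$$F(x)=F_\infty(x)\big[R+O(e^{-4\pi Tx})\big].\tag{4.1}$$

Thus the oscillations have wave vector $2k_F+\Omega$, relative amplitude $|R|$, and an extra phase $\arg R$.

At $r=0$, the function $D_\mu$ vanishes unless $\mu_m=0$. In that case (3.3) gives

$$D_\mu(0)=\frac{N_\mu^{(m-1)}}{N^{(m)}_\mu}=\prod_{i<m}\frac{u(\ell_i-g)}{u(\ell_i)}.$$

The numbers $\ell_i-g$ are the momenta of $m-1$ particles. The sum in (3.7) is then again of the form (3.4), with a shifted twist:

$$R=\kappa\,u(p)\,\frac{Z(p+g)}{Z(p)}.\tag{4.2}$$

We now sum this ratio. Let $\chi_p$ be the solution of

$$\chi''=\Big(\frac{p^2}4+e^y+Ee^{gy}\Big)\chi,\qquad \chi_p\simeq e^{py/2}\quad(y\to-\infty).\tag{4.3}$$

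This equation appears in [10], and its connection with (3.4) can be seen directly. Let $Z_{m,j}$ be the coefficient of $\kappa^{2m}$ in (3.4), restricted to $\mu_1\le j$, and write $a=j+gm$. Separating the terms with $\mu_1=j$, as in [8], gives

$$Z_{m,j}=Z_{m,j-1}+u(a-g)\,u(a-g+p)\,Z_{m-1,j}.$$

This is precisely the condition for

$$\chi_p(y)=\Gamma(1+p)\sum_{m,j\ge0}\kappa^{2m}Z_{m,j}\,\frac{e^{(a+p/2)y}}{\Gamma(a+1)\Gamma(a+p+1)}\tag{4.4}$$

to solve (4.3).

As $y\to\infty$, Stirling's formula shows that the last factor in (4.4) concentrates near $a=e^{y/2}$. Its sum over $j$ is asymptotic to the Bessel function $I_0(2e^{y/2})$. The sum of its moduli is bounded by a multiple of this function, uniformly in $m$. Dominated convergence then gives

$$\chi_p(y)/I_0(2e^{y/2})\to\Gamma(1+p)\,Z(p).$$

Inserting this in (4.2), we find

$$\boxed{R=\frac{\sqrt E}{p+g}\ \lim_{y\to\infty}\frac{\chi_{p+g}(y)}{\chi_p(y)}.}\tag{4.5}$$

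This formula holds for all $0<g<1$. To see it, set $Q=e^y+Ee^{gy}$. Since $\int^\infty dy/\sqrt Q$ converges, the WKB theorem [12] gives

$$\chi_p\simeq c_p\,Q^{-1/4}\exp\int^y\!\sqrt Q\qquad(y\to\infty).$$

Only the constant $c_p$ depends on $p$, and it is locally analytic in $E$ and $g$ for $0<\mathrm{Re}\,g<1$. So the right side of (4.5), which involves only $c_{p+g}/c_p$, has Taylor coefficients analytic in $g$.

On the left side, $x$ enters (2.3) only through the factors $[(1-r^2e^{-2\pi Ts_k})/(1-r^2)]^{g\epsilon_k}$. These are analytic in $r^2$ and smooth at coinciding times. Continuation in $g$ only involves subtracting Taylor terms at such times, so it commutes with the expansion in $r^2$. Thus (4.1) and (4.5) continue together.

The denominator $c_p$ never vanishes at real coupling and voltage. If it did, $\chi_p$ would decay as $y\to+\infty$. For $p=0$ this is impossible because $\chi_0$ is positive and increasing. For imaginary $p\neq0$ it is impossible because the flux $\mathrm{Im}(\bar\chi_p\chi_p')=\frac12\mathrm{Im}\,p$ is conserved. In particular $Z(p)\neq0$ for $g<\frac12$, as announced.

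The strong coupling limit provides a test, since nothing has been normalized there. Shift $y$ so that the potential becomes $e^{gy}+E^{-1/g}e^y$; this absorbs the factor $\sqrt E$ in (4.5). As $E\to\infty$, the solution tends to $\Gamma(1+p/g)\,g^{p/g}I_{p/g}(2e^{gy/2}/g)$. The ratio in (4.5) then tends to $p+g$, so $R\to1$, as it must for a cut wire.

## 5. Exact Friedel amplitude at $g<1$ and $T=0$

Let $\omega=2\pi Tp=-i\Omega$ be fixed and nonzero. In (2.3), rotate all the $\Delta_k$ by $e^{i\pi\,{\rm sgn}(\Omega)/4}$. The integrand is then exponentially damped, uniformly as $T\to0$ and $x\to\infty$. These two limits therefore commute at each order, and at $T=0$

$$F(x)\simeq R_0\,\frac{e^{i\Omega x}}{(2x)^g}\quad(x\to\infty),\qquad R_0=\lim_{T\to0}R.\tag{5.1}$$

By scaling, $R_0$ depends only on

$$\xi=E\,(p/2)^{2g-2}=\Big(\frac{\pi\lambda}{\Gamma(g)}\Big)^2\Big(\frac\omega2\Big)^{2g-2}.$$

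It is thus enough to compute it for real $p\to+\infty$ and complex $|\xi|<1$.

With $v=4e^y/p^2$, the potential in (4.3) is $Q_p=\frac{p^2}4(1+v+\xi v^g)$, which has positive real part. Hence [12]

$$\chi_p=\sqrt{p/2}\ Q_p^{-1/4}e^{S}\,\big(1+O(1/p)\big),\qquad S=\frac{py}2+\int_{-\infty}^y\Big(\sqrt{Q_p}-\frac p2\Big),$$

uniformly in $y$ and locally uniformly in $\xi$. It follows that $\chi_{p+g}/\chi_p\simeq e^{g\partial_pS}$. The derivative, taken at fixed $E$, is

$$2\,\partial_pS=y+\int_0^v\frac{dv'}{v'}\big[(1+v'+\xi v'^g)^{-1/2}-1\big].$$

Add and subtract $(1+\xi v'^g)^{-1/2}$ in the integrand, and use

$$\int_0^v\frac{dv'}{v'}\big[(1+\xi v'^g)^{-1/2}-1\big]\simeq\frac1g\ln\frac4{\xi v^g}\qquad(v\to\infty).$$

Together with the term $y$, this contributes $p/\sqrt E$ to the ratio, which cancels the prefactor in (4.5). What remains is

$$\boxed{R_0=\exp\left\{\frac g2\int_0^\infty\frac{dv}v\left[\frac1{\sqrt{1+\xi v^g+v}}-\frac1{\sqrt{1+\xi v^g}}\right]\right\}.}\tag{5.2}$$

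At real voltage, $\arg\xi=\pm\pi(1-g)$. The radicands never vanish, so (5.2) is the continuation to all $\lambda$. Its weak coupling expansion is

$$R_0=2^{g-1}\sqrt\xi\,\exp\Big[\frac g{2\sqrt\pi}\sum_{n\ge1}\frac{\Gamma(gn)\,\Gamma(n-gn+\frac12)}{n!}(-\xi)^n\Big].$$

As $g\to1$ at fixed $\xi$, (5.2) gives $R_0=\sqrt{\xi/(1+\xi)}$. This is the form of the renormalized reflection amplitude of weakly interacting electrons [13].

## 6. Exact Friedel oscillations at $g=\frac12$ and $V\neq0$

At $g=\frac12$ the whole series (2.3) can be summed. We use the collapse of neutral pairs, a device familiar from dissipative quantum mechanics [14].

By (2.4), the only singularities as $g\to\frac12$ come from two neighbouring opposite charges. Each such pair gives a pole $1/(1-2g)$ and drops out of the integrand. Only disjoint pairs can do so together. On the other hand, each interval with even $h$ carries a simple zero from $\sin\pi gh$.

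Removing a pair from a path removes exactly one even interval. A term therefore survives only if removing its collapsed pairs leaves no even interval, that is, leaves the path $1\to0$. The surviving terms consist of pairs $(+,-)$ placed freely before a last negative charge at $s$. Each pair has the weight per unit time

$$-\lambda^2\,\frac{\sin\pi g\,\sin2\pi g}{1-2g}\ \to\ -\pi\lambda^2=-2\pi TE.$$

The pairs exponentiate, leaving

$$\frac F{F_\infty}=\lambda\int_0^\infty ds\;e^{-2\pi T(\frac12+p+E)s}\Big[\frac{\sigma(s)\sigma(s+2x)}{\sigma(2x)}\Big]^{-1/2}.$$

In the variable $1-e^{-2\pi Ts}$ this is Euler's integral, so

$$\boxed{\frac F{F_\infty}=\sqrt E\,\frac{\Gamma(\frac12+p+E)}{\Gamma(1+p+E)}\ {}_2F_1\Big(\frac12,\frac12;1+p+E;\frac{1-\coth2\pi Tx}2\Big).}\tag{6.1}$$

At $p=0$ the hypergeometric function is that of [3], with $E$ in the role of their $2h^2/T$. The prefactor is the one found in [4].

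The prefactor also follows independently from (4.5). At $g=\frac12$, the solution of (4.3) is $\chi_p=4^{-p}t^{-1/2}M_{-E,p}(t)$, where $t=4e^{y/2}$ and $M$ is Whittaker's function. Its growing part has the coefficient $4^{-p}\,\Gamma(1+2p)/\Gamma(\frac12+p+E)$, which gives the same $R$.

## Appendix A. From real to imaginary time

We show that (2.3) equals the Matsubara average for $g<\frac12$ and $p=0,1,2,\dots$. We work at a fixed order in $\lambda$. The idea of moving the imaginary time segment to the remote past is taken from [9].

Let $S(t,t')$ be the evolution operator in the interaction picture, and let $O=e^{i\phi(x,0)}$ and $\beta=1/T$. Averages are taken in the clean wire. The Matsubara numerator is $\langle S(-i\beta,0)\,O\rangle$, and $Z(p)=\langle S(-i\beta,0)\rangle$.

The integrands are holomorphic as long as $\mathrm{Im}\,t$ decreases along the contour. We may therefore deform the contour to $0\to t_0\to t_0-i\beta\to-i\beta$, with $t_0<-x$. Coinciding points and the light cone give no boundary terms, because the exponents found in and after (2.4) are positive.

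For integer $p$, the coupling $e^{\pm i\Omega t}=e^{\mp2\pi Tpt}$ has period $i\beta$. Cyclicity of the trace then moves the last segment back to the real axis:

$$\langle S(-i\beta,0)\,O\rangle=\big\langle S(t_0-i\beta,t_0)\ \,S(t_0,0)\,O\,S(0,t_0)\big\rangle.\tag{A.1}$$

Expand $S(t_0,0)\,O\,S(0,t_0)$ in commutators, as in section 2. Each term is a path that stays positive before its last step and ends at some $h\ge0$. The vertical segment carries the charge $-h$. An interval of length $\Delta$ at height $h'$ is damped by $e^{-2\pi Th'(p+gh')\Delta}$.

If $h\ge1$, every interval between $-x$ and $t_0$ is damped, so the term vanishes as $t_0\to-\infty$.

If $h=0$, only the interval ending at $t_0$ is undamped. It separates two neutral groups of charges, whose mutual contractions tend to one. One group gives $Z(p)$ and the other gives (2.3).

The left side of (A.1) does not depend on $t_0$, so it equals $Z(p)F$.

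## Appendix B. The density matrix $D_\mu$

Let $j=\mu_m$, and for $1\le i\le n=m-1$ set $\nu_i=\mu_i-j$ and $k_i=\nu_i+g(n-i)$. By the last identity in (3.3), $D_\mu=r^{2j}D_{(\nu,0)}$.

We work in $n$ variables, with the orthonormal basis $|\nu\rangle=P_\nu/\sqrt{N^{(n)}_\nu}$. Negative parts are allowed, through multiplication by negative powers of $z_1\cdots z_n$.

Let $A$ be multiplication by $\prod_i(1-r\bar z_i)$. In this basis, the Pieri rule [11] reads

$$A|\nu\rangle=\sum_I(-r)^{|I|}\prod_{a\in I,\ b\notin I}\Big[1+\frac{g(1-g)}{(k_a-k_b)(k_a-k_b-1)}\Big]^{1/2}|\nu-e_I\rangle.\tag{B.1}$$

Here $\nu-e_I$ has the parts labelled by $I\subset\{1,\dots,n\}$ lowered by one. The sum is restricted to those $I$ for which the result is still nonincreasing.

Let $U$ be the integral operator with kernel $\prod_{a,b}(1-z_a\bar w_b)^{-g}$, for the measure in (3.3) with $n$ variables. It is diagonal, with eigenvalue $\prod_iu(k_i)$ if $\nu_n\ge0$ and zero otherwise.

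Adding the variable $r$ to the $z$'s multiplies this kernel by $\prod_b(1-r\bar w_b)^{-g}$. Applying the enlarged kernel to $P_\nu$ gives

$$P_\nu(z,r)\prod_iu(k_i)=UA^{-g}P_\nu(z).$$

Substituting in (3.6), we obtain

$$D_\mu(r)=r^{2j}\ \frac{\big\|A^g\,U\,A^{-g}\,|\nu\rangle\big\|^2}{\prod_{i=1}^nu(k_i)\,u(k_i+g)}.\tag{B.2}$$

Since $A=1+O(r)$, the powers $A^{\pm g}$ are binomial series. Each order in $r$ is therefore a finite sum of products of the entries in (B.1) and the functions $u$. For instance, with $\mu=(k+j,j)$,

$$D_\mu(r)=r^{2j}\frac{u(k)}{u(k+g)}\Big[1+\frac{g^2(1-g)^2}{(k+g-1)^2}\,r^2+O(r^4)\Big].$$

This allows a test of (3.7) beyond the leading amplitude. At $p=0$, the coefficient of $\kappa^3r^2$ in $F/(2\pi Tr)^g$ is

$$g^2\sum_{k\ge0}\Big[\frac{(1-g)^2\,u(k)u(k+g)}{(k+g-1)^2}+\frac{u(k)\,u(k+1+g)^2}{u(k+g)}-u(k)^2\Big].$$

This sum still converges at $g=\frac12$, where $u(k)u(k+\frac12)=1/[\pi(k+\frac12)]$. The first term gives $(6+\frac{\pi^2}2)/16\pi$. The other two together give $(-2-\frac{\pi^2}2-8\ln2)/16\pi$. The total is $(1-2\ln2)/4\pi$, which is the coefficient obtained by expanding (6.1).

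## References

[1] C. L. Kane, M. P. A. Fisher, Phys. Rev. B46 (1992) 15233.

[2] R. Egger, H. Grabert, Phys. Rev. Lett. 75 (1995) 3505.

[3] A. Leclair, F. Lesage, H. Saleur, Phys. Rev. B54 (1996) 13597, cond-mat/9606124.

[4] E. Sela, A. K. Mitchell, "Local magnetization in the boundary Ising chain at finite temperature", arXiv:1202.3458.

[5] F. Lesage, H. Saleur, "Form-factors computation of Friedel oscillations in Luttinger liquids", cond-mat/9608112.

[6] D. F. Urban, A. Komnik, "Interaction-induced beats of Friedel oscillations in quantum wires", arXiv:0803.2782.

[7] P. Fendley, F. Lesage, H. Saleur, J. Stat. Phys. 79 (1995) 799, hep-th/9409176.

[8] P. Fendley, F. Lesage, H. Saleur, J. Stat. Phys. 85 (1996) 211, cond-mat/9510055.

[9] V. V. Bazhanov, S. L. Lukyanov, A. B. Zamolodchikov, Nucl. Phys. B549 (1999) 529, hep-th/9812091.

[10] P. Dorey, R. Tateo, hep-th/9812211; V. V. Bazhanov, S. L. Lukyanov, A. B. Zamolodchikov, hep-th/9812247.

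[11] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press (1995), ch. VI, §§6, 9, 10.

[12] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), ch. 6.

[13] D. Yue, L. I. Glazman, K. A. Matveev, Phys. Rev. B49 (1994) 1966.

[14] M. Sassetti, U. Weiss, Phys. Rev. A41 (1990) 5383.
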